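\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[equation]{Set-up}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ol}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PsAut}{PsAut}
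\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}

\title{The cone conjecture for Calabi--Yau fibres of rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a Calabi--Yau manifold which is a smooth fibre of a morphism $T\to S$, and suppose that the divisor classes of $Y$ come from $T$. We prove the Morrison--Kawamata cone conjecture for $Y$ when $T$ is rationally connected, and when $T$ is uniruled and the family has maximal variation. The proof builds on the recent theorems on good minimal models and on rationally connected Calabi--Yau pairs. As special cases we obtain the conjecture for all Calabi--Yau zero loci of ample globally generated vector bundles, and for all Calabi--Yau threefolds and fourfolds which are ample divisors in a projective manifold.
\end{abstract}

\noindent{\footnotesize 2020 {\it Mathematics Subject Classification}: Primary 14E30, 14J32; Secondary 14J45, 14M22.}

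\section{Introduction}

The standard way to construct a Calabi--Yau manifold $Y$ is to cut it out of a Fano manifold $X$, as an anticanonical divisor or as the zero locus of a section of a vector bundle. The Lefschetz theorem then describes the Picard group of $Y$. For an anticanonical divisor of dimension at least three, Koll\'ar showed that even the nef cones of $X$ and $Y$ agree \cite[Appendix]{Bor}. The birational geometry of $Y$ is not inherited in this way. For a general hypersurface of degree $(2,2,2,2)$ in $(\PP^1)^4$ the group $\Bir(Y)$ is infinite and the movable cone is not polyhedral \cite{CO}.

The cone conjecture of Morrison and Kawamata \cite{Mor,Kaw} predicts that the effective movable cone of $Y$ is rational polyhedral modulo $\Bir(Y)$, and that $Y$ has only finitely many minimal models. It has remained open for anticanonical divisors in Fano manifolds, even when $\dim Y=3$.

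We treat this problem in a wider setting. Let $f\colon T\to S$ be a morphism of projective manifolds which is smooth along a fibre $Y$, and assume that
\begin{equation}\label{lef}
\text{the restriction map } N^1(T)\to N^1(Y) \text{ is surjective.}
\end{equation}
Our main result, Theorem \ref{main}, says that {\sl if $Y$ is a Calabi--Yau manifold and $T$ is rationally connected, then the cone conjecture holds for $Y$}. The same is true if $T$ is only uniruled and the Kodaira--Spencer map at $Y$ is injective. There is no restriction on the dimension or on the Picard number, and $Y$ need not be a general fibre.

In section 3 we lift the flops of a fibre to the total space of a family, and use this to pass from very general fibres to all smooth fibres. Section 4 treats anticanonical fibrations and finite quotients. In section 5 we find an anticanonical fibration inside the universal family, which proves the main theorem. Section 6 contains the applications to zero loci and ample divisors; see Corollaries \ref{amplebundle} and \ref{lowdim}.

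Earlier results on the movable cone of such manifolds concern particular ambient spaces. Cantat and Oguiso \cite{CO} treated general hypersurfaces in $(\PP^1)^{n+1}$, and Y\'a\~nez \cite{Yan} general complete intersections of ample divisors in products of projective spaces. Further families were studied in \cite{Wan,HSY,ILW,GLSW}. Lutz \cite{Lut} proved that the conjecture is deformation invariant in dimension three. The fibrations given by anticanonical systems on certain Fano manifolds were studied by Coskun and Prendergast-Smith \cite{CP}.

Our proof depends on two results which at present are available as preprints. One is the existence of good minimal models \cite{OAI,NV}. The other is F.~Xu's theorem \cite{Xu}, which deduces from it Totaro's version \cite{Tot} of the conjecture for rationally connected klt Calabi--Yau pairs. That theorem does not apply to Calabi--Yau manifolds themselves, as they are not uniruled.

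\section{Notation and background}

We work over the complex numbers and follow the terminology of \cite{KM}. A {\sf Calabi--Yau manifold} is a simply connected projective manifold $Y$ of dimension $n\ge3$ with $K_Y\sim0$ and $H^i(Y,\Ol_Y)=0$ for $0<i<n$. Then $\Pic(Y)=H^2(Y,\mathbb Z)$. The holonomy of $Y$ is $SU(n)$, so $\Omega_Y$ is stable for every polarization. These properties are preserved by smooth projective deformations.

For a normal projective variety $X$ we write $N^1(X)$ for the real N\'eron--Severi space. The convex cones generated by effective and by movable Cartier divisors are $\Eff(X)$ and $\Mov(X)$, and we use the same notation over a base. An {\sf SQM} of $X$ is a projective $\Q$-factorial variety with a birational map from $X$ which is an isomorphism in codimension one. The group of birational self-maps which are isomorphisms in codimension one is $\PsAut(X)$, and $\PsAut(X,\Delta)$ is the subgroup preserving $\Supp\Delta$. For a Calabi--Yau manifold $\PsAut(Y)=\Bir(Y)$, and its SQMs are its minimal models. A {\sf klt Calabi--Yau pair} is a projective klt pair $(X,\Delta)$ with $K_X+\Delta\equiv0$.

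\begin{definition}
The {\sf cone conjecture holds} for a Calabi--Yau manifold $Y$ if
\begin{itemize}
\item[i)] the action of $\Bir(Y)$ on $\overline{\Mov}(Y)\cap\Eff(Y)$ has a rational polyhedral fundamental domain;
\item[ii)] $Y$ has finitely many minimal models up to isomorphism;
\item[iii)] for every minimal model $Y'$, the action of $\Aut(Y')$ on $\Nef(Y')\cap\Eff(Y')$ has a rational polyhedral fundamental domain.
\end{itemize}
\end{definition}

\begin{definition}
Let $X$ be projective and $\Q$-factorial. A subgroup $\Gamma\subset\PsAut(X)$ is {\sf of polyhedral type} if $\Eff(X)=\Gamma\cdot\Pi$ for some rational polyhedral cone $\Pi\subset\Eff(X)$. We say that $X$ has {\sf property (P)} if $\PsAut(X)$ is of polyhedral type.
\end{definition}

A subgroup of finite index in a group of polyhedral type is again of polyhedral type: replace $\Pi$ by the cone spanned by finitely many of its translates.

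\begin{theorem}[{\cite[Theorem 11.1]{OAI}; see \cite{NV} for a second proof}]\label{gmm}
Let $(X,B)$ be a klt pair with real boundary, projective over a quasi-projective variety $S$. If $K_X+B$ is pseudo-effective over $S$, then $(X,B)$ has a good minimal model over $S$.
\end{theorem}

It follows that every weak log canonical model of such a pair is good. If $X$ is $\Q$-factorial, a good minimal model is reached by a minimal model program with scaling of an ample divisor \cite{Bir}.

\begin{theorem}[{\cite[Theorem 1.3]{Xu}, \cite[Theorem 1.4]{GLSW}}]\label{xu}
If $(X,\Delta)$ is a rationally connected $\Q$-factorial klt Calabi--Yau pair, then $\PsAut(X,\Delta)$ is of polyhedral type.
\end{theorem}

Here the first reference proves the conjecture for the movable cone, and the second shows that this is equivalent to the statement for the effective cone. Both assume the existence of good minimal models, as do the references for the next two statements.

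\begin{proposition}\label{criterion}
Let $Y$ be a Calabi--Yau manifold. Suppose that $\Sigma\subset\Mov(Y)$ is a rational polyhedral cone and that $\Bir(Y)\cdot\Sigma$ contains the interior of $\Mov(Y)$. Then the cone conjecture holds for $Y$.
\end{proposition}

\begin{proof}
By \cite[Proposition-Definition 4.1]{Loo}, the set $\Bir(Y)\cdot\Sigma$ is the convex hull of the rational points of $\overline{\Mov}(Y)$. In particular it contains $\Mov(Y)$. The existence of a polyhedral cone in $\Eff(Y)$ whose translates cover $\Mov(Y)$ implies i), by \cite[Theorem 1.3]{LZ}. Finally i) implies ii) and iii), by \cite[Theorem 1.4]{GLSW}.
\end{proof}

\begin{theorem}[{Shokurov--Choi; see \cite[\S2.2 and \S2.3]{LZ}}]\label{geography}
Let $X\to S$ be a projective contraction, with $X$ klt and $\Q$-factorial and $K_X\sim_\Q0$ over $S$. Let $\Pi\subset\Eff(X/S)$ be a rational polyhedral cone. There are finitely many SQMs $X_j$ of $X$ over $S$ and rational polyhedral cones $\Pi_j\subset\Pi$ such that the classes in $\Pi_j$ are nef on $X_j$ over $S$, and $\Pi\cap\overline{\Mov}(X/S)\subset\bigcup_j\Pi_j$.
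\end{theorem}

\begin{theorem}[\cite{MW}]\label{product}
Let $(X,\Delta)$ be a klt Calabi--Yau pair with rational boundary. There is a finite quasi-\'etale cover $P\times Q\to X$, where $P$ is rationally connected and $K_Q\sim_\Q0$.
\end{theorem}

\begin{remark}\label{verygeneral}
In a smooth projective family over a variety, every very general fibre is identified with the geometric generic fibre by an isomorphism of the ground fields \cite[Lemma 2.1]{Via}. Property (P) is invariant under such identifications. Suppose that the fibres with property (P) are not all over some countable union of proper closed subsets. Then the geometric generic fibre and the very general fibre have property (P).
\end{remark}

\section{Lifting of flops}

\begin{setup}\label{setup}
Let $\Y\to C$ be a smooth projective family of Calabi--Yau manifolds over a smooth affine curve. Let $Y$ be the fibre over a point $0\in C$, and let $Y_{\bar\eta}$ be the geometric generic fibre. Assume that $\Pic(\Y)\otimes\R\to N^1(Y)$ is surjective.
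\end{setup}

The Picard number of each fibre equals its second Betti number. Therefore restriction identifies
\[
N^1(\Y/C)=N^1(Y)=N^1(Y_{\bar\eta}).
\]
All fibres are irreducible and reduced, so flat base change gives
\begin{equation}\label{samecones}
\Eff(\Y/C)=\Eff(Y_{\bar\eta}),\qquad \Mov(\Y/C)=\Mov(Y_{\bar\eta}).
\end{equation}
The cones of $Y$ itself may be different. Note also that $K_\Y$ is a pull-back from $C$.

Variants of the next lemma are in \cite[Theorem 4.2]{FHS} and \cite[Lemma 2.12]{Xu}. We include a proof of the form that we need.

\begin{lemma}\label{lifting}
In Set-up \ref{setup}, let $D$ be an $\R$-divisor on $\Y$ such that $D|_Y$ lies in the interior of $\Mov(Y)$. Then $D$ is big over $C$. Moreover $D$ becomes nef over $C$ on an SQM $\Y'$ of $\Y$ over $C$ such that the induced map $Y\dto Y'$ of fibres over $0$ is an isomorphism in codimension one.
\end{lemma}

\begin{proof}
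Suppose first that $D$ is big over $C$. We may assume that $D$ is effective, does not contain $Y$, and that $(\Y,D)$ is klt. By \cite{BCHM}, a $(K_\Y+D)$-minimal model program with scaling over $C$ terminates:
\[
\Y=\Y^0\dto\Y^1\dto\dots\dto\Y^k=\Y'.
\]
Let $Y^i$ be the fibre of $\Y^i$ over $0$, and $D^i$ the transform of $D$. We claim that each step is a flip, and is an isomorphism near all points of codimension one of $Y^i$ and of $Y^{i+1}$. Assume this for the steps before the $i$-th.

The divisor $D|_Y$ is $\R$-linearly equivalent to a positive combination of movable divisors, and $D^i|_{Y^i}$ is its transform. Hence the $D^i$-negative curves in $Y^i$ lie in a closed subset of codimension at least two in $Y^i$. So the exceptional locus of the next contraction contains no divisor of $Y^i$. An exceptional divisor cannot be a fibre over $C$, and a horizontal divisor meets $Y^i$ in a divisor. Thus the step is a flip.

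The pair $(\Y^{i+1},Y^{i+1})$ is crepant to $(\Y,Y)$, since $K_\Y+Y$ is a pull-back from $C$. It is therefore plt, and $Y^{i+1}$ is normal. By adjunction, every prime divisor on $Y^{i+1}$ has discrepancy $\le0$ with respect to $Y$. A divisor of $Y^{i+1}$ contained in the flipped locus would be exceptional over the smooth variety $Y$, and would have positive discrepancy. This proves the claim.

As $D^k$ is nef over $C$, its volume on a fibre is its top self-intersection on that fibre, which is constant. We conclude that
\begin{equation}\label{volume}
\vol(D|_Y)=\vol(D|_{Y_{\bar\eta}}).
\end{equation}

It remains to prove that $D$ is always big over $C$. Choose a relatively ample divisor $A$, and let $t_0$ be the infimum of the $t\ge0$ for which $D+tA$ is big over $C$. Equality (\ref{volume}) holds for $D+tA$ when $t>t_0$, hence by continuity when $t=t_0$. Its left hand side is positive, so $D+t_0A$ is big over $C$. Bigness is an open condition, and therefore $t_0=0$.
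\end{proof}

\begin{theorem}\label{special}
Let $\Y\to S$ be a smooth projective family of Calabi--Yau manifolds over a variety. Let $Y$ be a fibre such that $\Pic(\Y)\otimes\R\to N^1(Y)$ is surjective. If the very general fibre has property {\rm(P)}, then the cone conjecture holds for $Y$.
\end{theorem}

\begin{proof}
Join the given point to a very general point by an irreducible curve, and normalize it. By Remark \ref{verygeneral} we may assume that we are in Set-up \ref{setup} and that $Y_{\bar\eta}$ has property (P), with a cone $\Pi$.

Let $\Y'$ be any SQM of $\Y$ over $C$. Its fibre $Y'$ over $0$ is birational to $Y$. Choose a common resolution $p\colon\widetilde Y\to Y$, $q\colon\widetilde Y\to Y'$, and define a rational linear map
\[
r_{\Y'}\colon N^1(\Y/C)\to N^1(Y),\qquad r_{\Y'}(N)=p_*q^*(N'|_{Y'}),
\]
where $N'$ is the transform of $N$ on $\Y'$. It does not depend on $\widetilde Y$.

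Apply Theorem \ref{geography} to $\Pi\subset\Eff(\Y/C)$, obtaining models $\Y_j$ and cones $\Pi_j$. By Theorem \ref{gmm}, the rational classes in $\Pi_j$ are semiample on $\Y_j$ over $C$. The push-forward of a free linear system under $p$ is movable, so $r_{\Y_j}(\Pi_j)\subset\Mov(Y)$. Let $\Sigma\subset\Mov(Y)$ be the rational polyhedral cone spanned by all the $r_{\Y_j}(\Pi_j)$. We check the hypothesis of Proposition \ref{criterion}.

Let $D$ be a class in the interior of $\Mov(Y)$, and let $\Y'$ be the model given by Lemma \ref{lifting}. Then $r_{\Y'}(D)=D$, and $D$ belongs to $\Eff(\Y/C)\cap\overline{\Mov}(\Y/C)$. By (\ref{samecones}) there is $\gamma\in\Bir(Y_{\bar\eta})$ such that
\[
N:=\gamma_*D\in\Pi\cap\overline{\Mov}(\Y/C).
\]
Hence $N\in\Pi_j$ for some $j$.

The map $\gamma$ is defined over a finite cover $C_1\to C$ by a smooth curve. The variety $\Y\times_CC_1$ is smooth with relatively trivial canonical class, so $\gamma$ is a pseudo-automorphism of it over $C_1$. In particular it restricts to a birational self-map of the fibre over a chosen point above $0$. Call this map $\gamma_0\in\Bir(Y)$.

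Now $\gamma$ induces an isomorphism in codimension one between the normalizations of $\Y'\times_CC_1$ and $\Y_j\times_CC_1$. It carries the pull-back of the transform of $D$ to the pull-back of the transform of $N$, up to $\R$-linear equivalence over $C_1$. Both divisors are nef over $C_1$. By the negativity lemma their pull-backs to a common resolution agree. Restrict this equality to the strict transform of the chosen fibre, and push it forward to $Y$. Since $\gamma_0$ is an isomorphism in codimension one, we get
\[
(\gamma_0)_*D=(\gamma_0)_*\,r_{\Y'}(D)=r_{\Y_j}(N)\in\Sigma.\qedhere
\]
\end{proof}

\section{Anticanonical fibrations and finite quotients}

\begin{proposition}\label{anticanonical}
Let $W$ be a rationally connected $\Q$-factorial projective klt variety. Let $h\colon W\to B$ be a contraction with $\dim B>0$ and $-K_W\sim_\Q h^*A$, where $A$ is an ample $\Q$-divisor. Assume that the general fibre $F$ is $\Q$-factorial, that $H^1(F,\Ol_F)=0$, and that $N^1(W)\to N^1(F)$ is surjective. Then the very general fibre of $h$ has property {\rm(P)}.
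\end{proposition}

\begin{proof}
Choose $m$ such that $mA$ is very ample and $-mK_W\sim h^*(mA)$. Put $k=\dim|mA|+2$, take general members $H_1,\dots,H_k\in|mA|$, and set
\[
\Delta=\frac1{mk}\sum_{i=1}^k h^*H_i .
\]
Then $(W,\Delta)$ is a klt Calabi--Yau pair. The subgroup $\Gamma\subset\PsAut(W,\Delta)$ preserving each component of $\Delta$ has finite index. By Theorem \ref{xu} we have $\Eff(W)=\Gamma\cdot\Pi$ with $\Pi$ rational polyhedral. We may replace $\Gamma$ by a countable subgroup with the same action on $N^1(W)$.

The group $\Gamma$ acts on the projective space $|-mK_W|=|mA|$, of dimension $k-2$, and fixes $k$ points in general position. So it acts trivially, and $h\circ\gamma=h$ for all $\gamma\in\Gamma$. Consequently $\Gamma$ acts by pseudo-automorphisms on a very general fibre $F$, and the restriction map $\rho\colon N^1(W)\to N^1(F)$ is equivariant. Also $\rho(\Pi)\subset\Eff(F)$, because $\Pi$ is spanned by finitely many effective divisors.

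Let $G$ be an effective Cartier divisor on $F$. By our assumptions a multiple of $G$ is linearly equivalent to $L|_F$ for some $L\in\Pic(W)$. The group $\Pic(W)$ is countable and $F$ is very general, so semicontinuity gives $h_*L\ne0$. Thus $L+h^*(lmA)$ is effective for $l\gg0$. It follows that $\Eff(F)\subset\rho(\Eff(W))=\Gamma\cdot\rho(\Pi)$.
\end{proof}

\begin{lemma}\label{quotient}
Let $Y$ be a Calabi--Yau manifold, let $G\subset\Aut(Y)$ be a finite group acting trivially on $N^1(Y)$, and put $F=Y/G$.
\begin{itemize}
\item[a)] If $F$ is uniruled, then $Y$ has property {\rm(P)}.
\item[b)] If $F$ is not uniruled, then $Y\to F$ is quasi-\'etale and $F$ has canonical singularities. In this case, if $F$ has property {\rm(P)}, so does $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Delta_F$ be the branch divisor, so that $K_Y$ is the pull-back of $K_F+\Delta_F$. Then $(F,\Delta_F)$ is a $\Q$-factorial klt Calabi--Yau pair. Averaging over $G$ shows that pull-back identifies $N^1(F)$ with $N^1(Y)$ and $\Eff(F)$ with $\Eff(Y)$.

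Let $\varphi$ be a pseudo-automorphism of $F$ preserving each component of $\Delta_F$. It restricts to an isomorphism $F_1\to F_2$ of smooth open subsets whose complements have codimension at least two, and on which $\Supp\Delta_F$ is smooth. Their preimages $Y_1,Y_2\subset Y$ are simply connected. The two covers $Y_1\to F_2$ and $Y_2\to F_2$ have the same ramification indices. By Abhyankar's lemma their normalized fibre product is \'etale over both factors, so any of its components defines an isomorphism $Y_1\to Y_2$. Thus $\varphi$ lifts to $\Bir(Y)$. Hence $Y$ has property (P) as soon as $\PsAut(F,\Delta_F)$ is of polyhedral type.

For a), by Theorem \ref{xu} it suffices to show that $F$ is rationally connected; compare \cite{KL}. Let $Q$ be a smooth projective model of the base of the maximal rationally connected fibration of $F$. Then $\dim Q<\dim Y$, and $K_Q$ is pseudo-effective by \cite{GHS,BDPP}. The map $Y\dto Q$ gives a subsheaf of $\Omega_Y$ of rank $\dim Q$ and of nonnegative degree. Stability forces $\dim Q=0$.

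For b), suppose that $\Delta_F\ne0$ or that $F$ is not canonical. On a terminal model of $(F,\Delta_F)$ the anticanonical class is then numerically equivalent to a nonzero effective divisor. So $F$ is uniruled, by \cite{BDPP}. The last assertion follows from the second paragraph.
\end{proof}

\section{Rationally connected and uniruled families}

\begin{theorem}\label{main}
Let $f\colon T\to S$ be a morphism of projective manifolds, smooth along a fibre $Y=f^{-1}(s_0)$ which is a Calabi--Yau manifold. Assume (\ref{lef}) and one of the following:
\begin{itemize}
\item[1.] $T$ is rationally connected;
\item[2.] $T$ is uniruled and the Kodaira--Spencer map $T_{S,s_0}\to H^1(Y,T_Y)$ is injective.
\end{itemize}
Then the cone conjecture holds for $Y$.
\end{theorem}

\begin{proof}
Let $S^\circ\ni s_0$ be the open set over which $f$ is smooth. By Theorem \ref{special}, it suffices to prove that the very general fibre of $f$ has property (P).

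\medskip
{\bf Step 1. Passing to the universal family.}
Choose line bundles $L_1,\dots,L_\rho$ on $T$ which restrict to a basis of $N^1(Y)$, with $L_1$ ample. Let $\M$ be the moduli stack of Calabi--Yau manifolds with $\rho$ classes of line bundles, the first of which is ample. It is a Deligne--Mumford stack, locally of finite type, because Calabi--Yau manifolds have no vector fields.

Consider the reduced closure of the image of $S^\circ\to\M$. By \cite[\S6]{LMB} it has a dense open substack of the form $[S_1/\Gamma]$, with $S_1$ a smooth affine variety and $\Gamma$ a finite group. Let $\Y_1\to S_1$ be the corresponding $\Gamma$-equivariant family, and let $G$ be the kernel of the action of $\Gamma$ on $S_1$. After shrinking, $\Gamma/G$ acts freely on $S_1$. Then $G$ is the automorphism group of each marked fibre, so it acts faithfully on the fibre and trivially on its N\'eron--Severi space. Put
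\[
g\colon U^\circ=\Y_1/\Gamma\longrightarrow R^\circ=S_1/\Gamma .
\]
For $r\in R^\circ$ let $Y_r$ be the Calabi--Yau manifold parametrized by $r$. The fibre of $g$ over $r$ is $F_r=Y_r/G$. We record three properties.
\begin{itemize}
\item[(a)] The variety $U^\circ$ is uniruled. Indeed there is a dominant rational map $T\dto U^\circ$, which in case 2 is generically finite.
\item[(b)] Line bundles on $U^\circ$ span $N^1(F_r)$. Indeed the marked classes are $\Gamma$-invariant, so suitable multiples of them descend to $U^\circ$.
\item[(c)] A given manifold is isomorphic to $Y_r$ for at most countably many $r$, since it has only countably many markings.
\end{itemize}

The map $S\dto R^\circ$ is dominant, so we must prove property (P) for the very general $Y_r$. By Lemma \ref{quotient} and Remark \ref{verygeneral}, we may assume that $F_r$ is canonical and $Y_r\to F_r$ is quasi-\'etale for very general $r$. The fixed loci of the elements of $G$ are smooth and proper over $S_1$, so this then holds for every $r$. Locally analytically $U^\circ$ is the product of a fibre and a polydisc. Hence $U^\circ$ has canonical quotient singularities, and $K_{F_r}\sim_\Q0$.

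Compactify $g$, and take a canonical modification followed by a small $\Q$-factorialization \cite{BCHM}. Neither operation changes $U^\circ$. We obtain a contraction $g\colon U\to R$ of normal projective varieties, with $U$ canonical and $\Q$-factorial. By (a), $K_U$ is not pseudo-effective.

\medskip
{\bf Step 2. The threshold fibration.}
Let $A$ be very ample on $R$, and put
\[
\tau=\inf\{t\ge0: K_U+tg^*A\ \text{is pseudo-effective}\}.
\]
This number is finite because $K_{F_r}\sim_\Q0$, and it is positive by Step 1. Using general members of $|g^*A|$, choose $0\le\Theta\sim_\R\tau g^*A$ with $(U,\Theta)$ klt. By Theorem \ref{gmm}, a minimal model program ends with a good model $(U',\Theta')$. Let $\psi\colon U'\to Z$ be the contraction with $K_{U'}+\Theta'\sim_\R\psi^*H$ and $H$ ample.

Write $K_U+\Theta\sim_\R E\ge0$. The divisor $E$ is numerically trivial on the general fibre of $g$, so it is vertical. The program only modifies points of $\Supp E$. After shrinking $R^\circ$, we may therefore regard $U^\circ$ as an open subset of $U'$. The morphism $\psi$ contracts every $F_r$, so $\psi|_{U^\circ}$ factors through a dominant morphism $R^\circ\to Z$.

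We claim that $\dim Z<\dim R$. Otherwise the pull-back of $H$ to a smooth model of $R$ mapping to $Z$ is big, and it stays pseudo-effective after subtracting the pull-back of $\epsilon A$ for some $\epsilon>0$. On a common resolution of $U$ and $U'$, the pull-back of $K_U+\Theta$ is the pull-back of $K_{U'}+\Theta'$ plus an effective divisor. Hence $K_U+(\tau-\epsilon)g^*A$ would be pseudo-effective, contrary to the definition of $\tau$.

\medskip
{\bf Step 3. An anticanonical fibration.}
Let $z\in Z$ be general, and let $R_z\subset R^\circ$ be its preimage. Then $R_z$ is smooth of positive dimension, and $g^{-1}(R_z)$ is a dense open subset of $\psi^{-1}(z)$ with quotient singularities. Let $U_0$ be a small $\Q$-factorialization of $\psi^{-1}(z)$; it still contains this open subset. The restriction of $\Theta'$ gives a klt Calabi--Yau pair $(U_0,\Theta_0)$.

Let $A_0$ be the divisor induced on $U_0$ by the transform of a general member of $|g^*A|$. It is effective and nonzero, and $-K_{U_0}\sim_\R\tau A_0$. In particular $\tau$ is rational. Run a $(K_{U_0}+\Theta_0+\epsilon A_0)$-minimal model program for a small $\epsilon>0$. By Theorem \ref{gmm} it ends with a $\Q$-factorial klt variety $W$ on which the transform $A_W$ of $A_0$ is semiample, and $-K_W\sim_\Q\tau A_W$. Let $h\colon W\to B$ be the associated contraction.

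This program only modifies points of $\Supp A_0$. After shrinking $R_z$ we may thus regard $g^{-1}(R_z)$ as an open subset of $W$. The divisor $A_W$ is trivial on each $F_r\subset W$, and the members of $|A_W|$ which come from $|A|$ separate distinct $F_r$. Hence the general fibres of $h$ are exactly the $F_r$ with $r\in R_z$ general, and $\dim B>0$. By (b) and the $\Q$-factoriality of $W$, the map $N^1(W)\to N^1(F_r)$ is surjective.

\medskip
{\bf Step 4. The variety $W$ is rationally connected.}
As $-K_W$ is semiample, $W$ underlies a klt Calabi--Yau pair with rational boundary. Let $\nu\colon P\times Q\to W$ be the cover given by Theorem \ref{product}. The divisor $-\nu^*K_W$ is $\Q$-linearly equivalent to the pull-back of $-K_P$. So $-K_P$ is semiample, and the general fibres of the Stein factorization of $h\circ\nu$ have the form $P_b\times Q$, where $P_b$ is a general fibre of the anticanonical fibration of $P$.

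Thus, for general $r\in R_z$, some $P_b\times Q$ is a quasi-\'etale cover of $F_r$. The manifold $Y_r$ remains simply connected after removing a closed subset of codimension at least two. Therefore $Y_r\to F_r$ factors through a quasi-\'etale cover $Y_r\to P_b\times Q$.

If $P_b$ is a point, then $Y_r$ is the normalization of $Q$ in the universal cover of its smooth locus. This manifold does not depend on $r$, which contradicts (c) since $\dim R_z>0$. So $\dim P_b>0$. If also $\dim Q>0$, then $\Omega_{Y_r}$ splits as a nontrivial direct sum outside a subset of codimension two, hence everywhere. This contradicts stability. So $Q$ is a point, and $W$ is dominated by the rationally connected variety $P$.

\medskip
{\bf Step 5. Conclusion.}
Proposition \ref{anticanonical} applies to $h$. For very general $r\in R_z$ it shows that $F_r$ has property (P), and then so does $Y_r$, by Lemma \ref{quotient}. This holds for every general $z\in Z$. Hence such points $r$ exist outside any given countable union of proper closed subsets of $R^\circ$. By Remark \ref{verygeneral}, applied to $\Y_1\to S_1$, the very general $Y_r$ has property (P).
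\end{proof}

\section{Zero loci and ample divisors}

\begin{theorem}\label{zerolocus}
Let $X$ be a rationally connected projective manifold and $\E$ a globally generated vector bundle of rank $r$ on $X$. Suppose that the zero scheme $Y$ of a section of $\E$ is a Calabi--Yau manifold of codimension $r$, and that $N^1(X)\to N^1(Y)$ is surjective. Then the cone conjecture holds for $Y$.
\end{theorem}

\begin{proof}
Let $S$ be the projective space of lines in $H^0(X,\E)$, and put
\[
T=\{(x,[s])\in X\times S: s(x)=0\}.
\]
This is a projective bundle over $X$, so it is smooth and rationally connected, of dimension $\dim Y+\dim S$. The manifold $Y$ is a scheme-theoretic fibre of $T\to S$ of the expected dimension, so this morphism is smooth along $Y$. Condition (\ref{lef}) holds because $Y\to X$ factors through $T$. Apply Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{amplebundle}
Let $\E$ be an ample and globally generated vector bundle of rank $r$ on a projective manifold $X$. Let $Y$ be the zero scheme of a section of $\E$. If $Y$ is smooth of dimension $\dim X-r\ge3$ and $K_Y\sim0$, then the cone conjecture holds for $Y$.
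\end{corollary}

\begin{proof}
By Sommese's Lefschetz theorem \cite{Som}, restriction gives isomorphisms $H^i(X,\mathbb Z)\cong H^i(Y,\mathbb Z)$ for $i<\dim Y$, and $\Pic(X)\cong\Pic(Y)$. Adjunction then gives $-K_X\sim\det\E$. So $X$ is Fano, hence rationally connected and simply connected, and $H^i(Y,\Ol_Y)=0$ for $0<i<\dim Y$. Since $\E$ is also globally generated, $\pi_1(Y)\cong\pi_1(X)$ by Okonek's theorem \cite{Oko}. Thus $Y$ is a Calabi--Yau manifold and Theorem \ref{zerolocus} applies.
\end{proof}

\begin{example}
Theorem \ref{zerolocus} covers every Calabi--Yau manifold which is a complete intersection in a product of projective spaces or of flag manifolds, provided its divisor classes come from the ambient space. The equations need be neither ample nor general.

It also covers determinantal manifolds. Let $\phi\colon\mathcal A\to\mathcal B$ be a map of vector bundles on a rationally connected manifold $X$, with $\mathcal A^\vee\otimes\mathcal B$ globally generated. Suppose that the scheme where $\dim\ker\phi\ge k$ is a Calabi--Yau manifold $Y$ of the expected dimension, along which the kernel has rank $k$. Then $Y$ is the zero scheme of a section of the globally generated bundle $\mathcal K^\vee\otimes\mathcal B$ on the Grassmann bundle of $k$-planes $\mathcal K\subset\mathcal A$. So the cone conjecture holds for $Y$ whenever $N^1(X)$ and $\det(\ker\phi)$ span $N^1(Y)$.
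\end{example}

In codimension one a pencil is enough, whatever its base locus.

\begin{theorem}\label{pencil}
Let $Y$ be a smooth ample divisor in a projective manifold $X$, with $\dim Y\ge3$ and $K_Y\sim0$. If $h^0(X,\Ol_X(Y))\ge2$, then the cone conjecture holds for $Y$.
\end{theorem}

\begin{proof}
By the Lefschetz theorem and adjunction, $X$ is Fano, $Y$ is a Calabi--Yau manifold, and $\Pic(X)\cong\Pic(Y)$. Choose a pencil in $|Y|$ containing $Y$. Its total space in $X\times\PP^1$ is irreducible and birational to $X$. It is smooth along the fibre $Y$, which is a smooth Cartier divisor on it. Let $T$ be a resolution which is an isomorphism near this fibre. Then $T\to\PP^1$ satisfies the hypotheses of Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{lowdim}
The cone conjecture holds for every Calabi--Yau threefold or fourfold which is an ample divisor in a projective manifold. Equivalently, it holds for every smooth anticanonical divisor in a Fano manifold of dimension four or five.
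\end{corollary}

\begin{proof}
Put $H=\Ol_X(Y)|_Y$. Since $H^1(X,\Ol_X)=0$, Kodaira vanishing gives $h^0(X,\Ol_X(Y))=1+\chi(Y,H)$. By Riemann--Roch,
\[
\chi(Y,H)=\frac{H^3}{6}+\frac{c_2(Y)\cdot H}{12}
\qquad\text{or}\qquad
\chi(Y,H)=\frac{H^4}{24}+\frac{c_2(Y)\cdot H^2}{24}+2
\]
in dimension three or four, respectively. The terms involving $c_2(Y)$ are nonnegative, by the Bogomolov inequality for the stable bundle $\Omega_Y$. So $\chi(Y,H)>0$, and Theorem \ref{pencil} applies.
\end{proof}

\section{Concluding remarks}

The method needs $Y$ to move. For a smooth anticanonical divisor of dimension at least five in a Fano manifold, the only case left open by Theorem \ref{pencil} is the one in which the ample line bundle $-K_X|_Y$ has no sections. This would be a counterexample to Kawamata's effective non-vanishing conjecture on the manifold $Y$. For the same reason we do not know whether global generation can be dropped from Corollary \ref{amplebundle}.

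By Deligne's theorem on invariant cycles, condition (\ref{lef}) says that the monodromy of the family acts trivially on $H^2(Y,\Q)$. This can always be achieved by a finite base change, but the new total space need not be uniruled. We do not know whether Theorem \ref{main} holds without this condition.

\begin{thebibliography}{BCHM10}

\bibitem[Bir12]{Bir} C.~Birkar. Existence of log canonical flips and a special LMMP. {\em Publ. Math. IH\'ES} {\bf 115} (2012), 325--368.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan. Existence of minimal models for varieties of log general type. {\em J. Amer. Math. Soc.} {\bf 23} (2010), 405--468.

\bibitem[Bor91]{Bor} C.~Borcea. Homogeneous vector bundles and families of Calabi--Yau threefolds, II. With an appendix by J.~Koll\'ar. {\em Proc. Sympos. Pure Math.} {\bf 52}, Part 2 (1991), 83--91.

\bibitem[BDPP13]{BDPP} S.~Boucksom, J.-P. Demailly, M.~P\u aun and T.~Peternell. The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. {\em J. Algebraic Geom.} {\bf 22} (2013), 201--248.

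\bibitem[CO15]{CO} S.~Cantat and K.~Oguiso. Birational automorphism groups and the movable cone theorem for Calabi--Yau manifolds of Wehler type via universal Coxeter groups. {\em Amer. J. Math.} {\bf 137} (2015), 1013--1044.

\bibitem[CP12]{CP} I.~Coskun and A.~Prendergast-Smith. Fano manifolds of index $n-1$ and the cone conjecture. arXiv:1207.4046.

\bibitem[FHS25]{FHS} S.~Filipazzi, C.~D. Hacon and R.~Svaldi. Boundedness of elliptic Calabi--Yau threefolds. {\em J. Eur. Math. Soc.} {\bf 27} (2025).

\bibitem[GLSW24]{GLSW} C.~Gachet, H.-Y. Lin, I.~Stenger and L.~Wang. The effective cone conjecture for Calabi--Yau pairs. arXiv:2406.07307.

\bibitem[GHS03]{GHS} T.~Graber, J.~Harris and J.~Starr. Families of rationally connected varieties. {\em J. Amer. Math. Soc.} {\bf 16} (2003), 57--67.

\bibitem[HSY22]{HSY} M.~Hoff, I.~Stenger and J.~I. Y\'a\~nez. Movable cones of complete intersections of multidegree one on products of projective spaces. arXiv:2207.11150.

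\bibitem[ILW24]{ILW} A.~Ito, C.-J. Lai and S.-S. Wang. The movable cone of Calabi--Yau threefolds in ruled Fano manifolds. {\em J. Geom. Phys.} {\bf 195} (2024).

\bibitem[Kaw97]{Kaw} Y.~Kawamata. On the cone of divisors of Calabi--Yau fiber spaces. {\em Internat. J. Math.} {\bf 8} (1997), 665--687.

\bibitem[KL09]{KL} J.~Koll\'ar and M.~Larsen. Quotients of Calabi--Yau varieties. In {\em Algebra, Arithmetic, and Geometry, II}, Progr. Math. 270, Birkh\"auser, 2009, 179--211.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori. {\em Birational geometry of algebraic varieties}. Cambridge Univ. Press, 1998.

\bibitem[LM00]{LMB} G.~Laumon and L.~Moret-Bailly. {\em Champs alg\'ebriques}. Springer, 2000.

\bibitem[LZ22]{LZ} Z.~Li and H.~Zhao. On the relative Morrison--Kawamata cone conjecture. arXiv:2206.13701.

\bibitem[Log26]{NV} {\em Log abundance via pluricanonical nonvanishing}. Preprint, arXiv:2612.25116.

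\bibitem[Loo14]{Loo} E.~Looijenga. Discrete automorphism groups of convex cones of finite type. {\em Compos. Math.} {\bf 150} (2014), 1939--1962.

\bibitem[Lut24]{Lut} W.~Lutz. The Morrison cone conjecture under deformation. arXiv:2410.05949.

\bibitem[MW21]{MW} S.~Matsumura and J.~Wang. Structure theorem for projective klt pairs with nef anti-canonical divisor. arXiv:2105.14308.

\bibitem[Mor93]{Mor} D.~R. Morrison. Compactifications of moduli spaces inspired by mirror symmetry. {\em Ast\'erisque} {\bf 218} (1993), 243--271.

\bibitem[Oko87]{Oko} C.~Okonek. Barth--Lefschetz theorems for singular spaces. {\em J. reine angew. Math.} {\bf 374} (1987), 24--38.

\bibitem[Ope26]{OAI} OpenAI. Log abundance in characteristic zero. Preprint, 24 September 2026, github.com/openai/math.

\bibitem[Som78]{Som} A.~J. Sommese. Submanifolds of abelian varieties. {\em Math. Ann.} {\bf 233} (1978), 229--256.

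\bibitem[Tot10]{Tot} B.~Totaro. The cone conjecture for Calabi--Yau pairs in dimension 2. {\em Duke Math. J.} {\bf 154} (2010), 241--263.

\bibitem[Via13]{Via} C.~Vial. Algebraic cycles and fibrations. {\em Doc. Math.} {\bf 18} (2013), 1521--1553.

\bibitem[Wan20]{Wan} L.~Wang. Remarks on nef and movable cones of hypersurfaces in Mori dream spaces. arXiv:2012.00272.

\bibitem[Xu26]{Xu} F.~Xu. On the cone conjecture and boundedness of rationally connected pairs. arXiv:2612.18546.

\bibitem[Y\'a\~n21]{Yan} J.~I. Y\'a\~nez. Birational automorphism groups and the movable cone theorem for Calabi--Yau complete intersections of products of projective spaces. arXiv:2103.11638.

\end{thebibliography}
\end{document}
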